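\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SPS}{\Sigma\Pi\Sigma}
\newcommand{\SMP}[1]{\Sigma\mathrm{m}{\wedge}\Sigma\Pi^{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\coeff}{coeff}

\title{A Short Proof that Depth-3 Formulas Give Succinct Hitting Sets}
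\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forbes, Shpilka and Volk proved that the coefficient vectors of small multilinear depth-3 formulas hit seven restricted classes of algebraic circuits. This was the first evidence for an algebraic natural proofs barrier. Their proof simulates several known generators succinctly, and inherits its correctness from the papers that analyzed those generators.

We give a short direct proof of the whole theorem. It uses a single generator, the generic tensor of low rank, and needs no rank bounds, rank condensers, rank concentration or shifted partial derivatives. Beyond elementary algebra, we quote only the Jacobian criterion and Chevalley's theorem on images of polynomial maps.
\end{abstract}

\section{Introduction}

Most lower bounds for algebraic circuits are proved by exhibiting an equation, that is, a non-zero polynomial $F$ that vanishes on the coefficient vector of every easy polynomial. Forbes, Shpilka and Volk~\cite{FSV18}, and independently Grochow, Kumar, Saks and Saraf~\cite{GKSS17}, asked whether such equations can themselves be easy to compute. If they cannot, then algebraic complexity has its own version of the natural proofs barrier of Razborov and Rudich~\cite{RR97}.

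\paragraph{Succinct Hitting Sets:}
Let $n\ge1$ and $N=2^n$, and identify a multilinear polynomial $f\in\F[x_1,\ldots,x_n]$ with its coefficient vector $\coeff(f)\in\F^N$. A class of such polynomials is a \emph{succinct hitting set} for a class $\mathcal D\subseteq\F[X_1,\ldots,X_N]$ if every non-zero $F\in\mathcal D$ is non-zero at one of these vectors. The main theorem of \cite{FSV18} states that multilinear $\SPS$ formulas of size $\poly$-logarithmic in $s$ and $N$ are a succinct hitting set for size-$s$ computations in seven models.

\paragraph{This Work:}
Most of the difficulty in that proof lies in the results it quotes. These are the rank bounds for depth-3 identities and their combination with rank condensers (\cite{DS07,GR08,KS11,SS13}), rank concentration for branching programs (\cite{FSS14}), Forbes' analysis of shifted partial derivatives (\cite{For15}), and three generators of Agrawal, Saha, Saptharishi and Saxena~\cite{ASSS16}. Those results were designed to give small explicit hitting sets. The theorem asks only that \emph{some} small formula hit a given $F$, and this formula may be chosen after looking at $F$. We use this freedom to prove the theorem in a few pages without any of those results.

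\subsection{Our Results}

We prove the theorem in the following quantitative form. The models are defined in the sections that treat them, and $\log$ is to base $2$.

\begin{theorem}\label{thm:main}
Let $\F$ have characteristic $p\ge0$, let $F\in\F[X_1,\ldots,X_N]$ be non-constant, and suppose $|\F|>\deg F$. In each case below, $F(\coeff(f))\ne0$ for some
\[
 f=\sum_{i=1}^r\prod_{j=1}^n(\alpha_{ij}+\beta_{ij}x_j),\qquad \alpha_{ij},\beta_{ij}\in\F .
\]
\begin{enumerate}
\item\label{it:spsk} $F$ is a $\Sigma^k\Pi\Sigma$ formula. Here $r\le k$ (Section~\ref{sec:crt}).
\item\label{it:comm} $F$ is a commutative roABP of width $w$. Here $r\le2\log w+1$ (Section~\ref{sec:comm}).
\item\label{it:sparse} $F$ is $s$-sparse. Here $r\le2\log s+1$ (Section~\ref{sec:comm}).
\item\label{it:powers} $F$ is a $\SMP{t}$ formula of top fan-in $s$. Here $r\le18t(\log s+1)$, multiplied by $1+\lfloor\log_p\deg F\rfloor$ if $p>0$ (Section~\ref{sec:powers}).
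\item\label{it:trsparse} $F$ is a polynomial in $s$-sparse polynomials of degree at most $d$ and transcendence degree at most $k$, and $p=0$ or $p\ge d^k$. Here $r=O(k\log(2ks))$ (Section~\ref{sec:trdeg}).
\item\label{it:trprod} $F$ is a polynomial in products of at most $d$ affine forms, these products have transcendence degree at most $k$, and $p=0$ or $p\ge d^k$. Here $r=O_k(1)$ (Section~\ref{sec:trdeg}).
\item\label{it:occur} $F$ is a depth-$D$ occur-$k$ formula of size $s$, and $p=0$ or $p>s^R$, where $R=(2k)^{2D\cdot2^D}$. Here $r=O(R\log(Rs))$ (Section~\ref{sec:occur}).
\end{enumerate}
\end{theorem}

The displayed formula is multilinear, of depth $3$ and size $O(rn)$. For size-$s$ computations with $k,t,D=O(1)$, this size is $O(n\log s)$ in all cases except item~\ref{it:powers} in small characteristic. There it is $O(n\log^2s)$, since a size-$s$ formula has degree $s^{O(1)}$. This is the main theorem of \cite{FSV18}.

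The conditions on $p$ in the last three items are those under which \cite{FSV18} prove them. Some condition on $|\F|$ is necessary, because $X_1^q-X_1$ vanishes everywhere over $\F_q$. As in \cite{FSV18}, the proof gives a generator, for which the size of the field is irrelevant.

In Section~\ref{sec:roabp} we also reprove the companion theorem of \cite{FSV18} on roABPs with a fixed variable order.

\subsection{Techniques}

Let $\rho(F)$ be the least number $r$ of products needed to hit $F$. We work with two rules. Multiplying polynomials costs nothing, and moving freely along one coordinate costs one more product. Four arguments are built on these rules.

\begin{itemize}
\item For $\Sigma^k\Pi\Sigma$ formulas, we spend one coordinate to kill one product gate, and induct on $k$.
\item For commutative roABPs and sparse polynomials, we show that if $m$ free coordinates are needed then the evaluation matrix has a diagonal submatrix of rank $2^m$.
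\item For sums of powers, we restrict derivatives to a subspace on which their trailing terms become partial fractions. These are visibly independent.
\item In the last three models, we hit $F$ by hitting a Jacobian minor, and this minor belongs to a simpler model. It is sparse, or a $\Sigma^{O(1)}\Pi\Sigma$ formula over a ring with nilpotents, or built from shallower formulas.
\end{itemize}

\subsection{Related Work}

Freeing coordinates one at a time, and using a minimal set of coordinates to force divisibility, are ideas of Shpilka and Volkovich~\cite{SV15} that are also used in \cite{FSV18}. Medini and Shpilka~\cite{MS21} developed arguments that peel off one summand of a generator. Hu, van Melkebeek and Morgan~\cite{HMM24} studied the polynomials that the generator of \cite{SV15} misses.

Section~\ref{sec:crt} adapts the Chinese remaindering of Kayal and Saxena~\cite{KS07}. Saxena and Seshadhri~\cite{SS12} already used that method to avoid rank bounds, by extracting a certifying path and preserving it with a rank condenser. Our induction needs neither step.

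Section~\ref{sec:comm} replaces the rank concentration of \cite{ASS13,FSS14} with a fooling set, as in communication complexity. It is close in spirit to the lower bounds for multiples in \cite{FSTW16}.

In Section~\ref{sec:powers}, the use of trailing monomials and of the operators $X_j\partial_j$ follows Forbes~\cite{For15}. Projecting derivatives instead of shifting them is an idea of Garg, Kayal and Saha~\cite{GKS20}. For small characteristic we use the Cartier operators, familiar from Christol's theorem~\cite{Chr79}.

Section~\ref{sec:jacobian} follows the Jacobian method of \cite{BMS13,ASSS16}, with two shortcuts. For products of affine forms, \cite{ASSS16} analyze the Jacobian through a certifying path, and Dutta, Dwivedi and Saxena~\cite{DDS21} reduce it to sums of powers. We observe that it is already covered by Section~\ref{sec:crt}. For occur-$k$ formulas, the recursion of \cite{ASSS16} carries derivatives of growing order, whereas ours never needs a higher derivative of a gate.

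\section{Preliminaries}\label{sec:prelim}

We write $\vX=(X_1,\ldots,X_N)$ and $\partial_j=\partial/\partial X_j$. For $S\subseteq[N]$, we let $\vX_S$ be the variables indexed by $S$, and $\F^S$ be the span of the unit vectors $e_j$ with $j\in S$.

\begin{construction}\label{con:gen}
For $r\ge0$ and variables $u_{ij},v_{ij}$, let
\[
 \cG_r(\mathbf u,\mathbf v)=\coeff_{\mathbf x}\Bigl(\sum_{i=1}^r\prod_{j=1}^n(u_{ij}+v_{ij}x_j)\Bigr),
\]
and let $V_r\subseteq\F^N$ be the image of $\cG_r$. For $F\neq0$, let $\rho(F)$ be the least $r$ with $F\circ\cG_r\ne0$.
\end{construction}

The all-ones vector $\one=\coeff(\prod_j(1+x_j))$ lies in $V_1$. A single product can also be made equal to $y$ times any multilinear monomial. Thus, for every $j$,
\begin{equation}\label{eq:free}
 \cG_r+y\,e_j\ \text{ is a specialization of }\ \cG_{r+1}.
\end{equation}
In particular $\rho(F)\le N$, and $F\circ\cG_r\ne0$ for all $r\ge\rho(F)$.

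The coordinates of $\cG_r$ are multilinear, so $F\circ\cG_r$ has individual degree at most $\deg F$. If it is non-zero and $|\F|>\deg F$, it takes a non-zero value over $\F$. \emph{To prove Theorem~\ref{thm:main} it therefore suffices to bound $\rho(F)$.} Extending the field does not change $\rho(F)$, so we assume that $\F$ is algebraically closed until the end of Section~\ref{sec:jacobian}.

\begin{fact}\label{fact:rules}
Let $F,H$ be non-zero polynomials.
\begin{enumerate}
\item[(a)] $\rho(FH)=\max\{\rho(F),\rho(H)\}$.
\item[(b)] If $F$ is not identically zero on $V_r+\F^S$, then $\rho(F)\le r+|S|$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (a) holds because $\F[\mathbf u,\mathbf v]$ is a domain. Part (b) holds because $V_r+\F^S\subseteq V_{r+|S|}$, by \eqref{eq:free}.
\end{proof}

We quote two standard results.

\begin{fact}[Chevalley; see {\cite[Theorem 3.16]{Har92}}]\label{fact:chevalley}
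Under a surjective polynomial map between affine spaces over $\F$, the image of a non-empty Zariski-open set contains a non-empty Zariski-open set.
\end{fact}

\begin{fact}[Jacobian criterion; see \cite{BMS13}]\label{fact:jacobian}
Let $T_1,\ldots,T_k$ be algebraically independent polynomials of degree at most $d$. If $p=0$ or $p>d^k$, then the Jacobian matrix $(\partial_jT_i)_{i,j}$ has a non-zero $k\times k$ minor.
\end{fact}

\section{Succinct Hitting Sets via Chinese Remaindering}\label{sec:crt}

A $\Sigma^k\Pi\Sigma$ formula is a sum of $k$ products of affine forms. For the induction we allow the constants to lie in a ring. The case $\cA=\F$ of the next lemma is item~\ref{it:spsk}.

\begin{lemma}\label{lem:crt}
Let $\cA$ be a commutative $\F$-algebra, and let $F=\sum_{i=1}^k\alpha_i\prod_j(\ell_{ij}+a_{ij})$, where $\alpha_i,a_{ij}\in\cA$ and the $\ell_{ij}$ are linear forms over $\F$. If $F\circ\cG_k=0$ then $F=0$.
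\end{lemma}
\begin{proof}
We induct on $k$, the case $k=0$ being trivial. Absorb the factors with $\ell_{ij}=0$ into the $\alpha_i$, and let $T$ be a product with the most factors. Up to a non-zero scalar, $T=Q_1(\ell_1)\cdots Q_m(\ell_m)$, where the $Q_i\in\cA[z]$ are monic and the $\ell_i$ are pairwise non-proportional non-zero linear forms.

We first show that each factor $Q(\ell)=Q_i(\ell_i)$ divides $F$. Let $e$ be a multiple of a unit vector with $\ell(e)=1$. Put $\cB=\cA[z]/(Q)$ and
\[
 F'=F\bigl(\vX+(z-\ell(\vX))\,e\bigr)\in\cB[\vX].
\]
This substitution sends $\ell$ to $z$, so it kills $T$. Hence $F'$ has the form in the lemma, over $\cB$, with $k-1$ terms. By \eqref{eq:free} we have $F(\cG_{k-1}+ye)=0$, and setting $y=z-\ell(\cG_{k-1})$ gives $F'\circ\cG_{k-1}=0$. By induction $F'=0$. The map $\cB[\vX]\to\cA[\vX]/(Q(\ell))$ with $z\mapsto\ell$ sends $F'$ to $F$, so $Q(\ell)$ divides $F$.

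For $i\ne j$, choose coordinates in which $\ell_i$ and $\ell_j$ are distinct variables. Being monic in $\ell_j$, the polynomial $Q_j(\ell_j)$ is not a zero divisor modulo $Q_i(\ell_i)$. We can therefore divide $F$ by these factors one after another, and so $T$ divides $F$.

Finally, if the top homogeneous part of a polynomial over $\cA$ is a non-zero polynomial over $\F$, then multiplication by it is injective and adds degrees. This applies to $T$, so $\deg F\le\deg T$ gives $F=\alpha T$ with $\alpha\in\cA$. It also applies to $T\circ\cG_k$, because each $\ell_i\circ\cG_k$ is homogeneous of degree $n$, and is non-zero by \eqref{eq:free}. Thus $F\circ\cG_k=0$ forces $\alpha=0$.
\end{proof}

\section{Succinct Hitting Sets via Few Free Coordinates}

In this section we bound the number of coordinates that must be freed in Fact~\ref{fact:rules}(b).

\subsection{Commutative Branching Programs and Sparse Polynomials}\label{sec:comm}

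A \emph{read-once oblivious algebraic branching program} (roABP) of width $w$, in the variable order $\sigma$, computes an entry of a product $M_1(X_{\sigma(1)})\cdots M_N(X_{\sigma(N)})$ of $w\times w$ matrices of univariate polynomials. Following \cite{FSV18}, $F$ is a \emph{commutative} roABP of width $w$ if it has such a program in every order.

For $E\subseteq[N]$ with complement $\bar E$, the \emph{evaluation matrix} of $F$ has entries $F(a,c)$, indexed by $a\in\F^E$ and $c\in\F^{\bar E}$. For a commutative roABP it has rank at most $w$, as we may read the variables of $E$ first. For an $s$-sparse polynomial, that is, a sum of at most $s$ monomials, it has rank at most $s$. So the next lemma gives items~\ref{it:comm} and~\ref{it:sparse}.

\begin{lemma}\label{lem:fooling}
If $F\ne0$ and all its evaluation matrices have rank at most $w$, then $\rho(F)\le2\log w+1$.
\end{lemma}
\begin{proof}
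Let $m=\lfloor\log w\rfloor+1$, and let $S$ be a minimal set such that $F$ is not identically zero on $V_m+\F^S$. It suffices to show that $|S|<m$. Otherwise, fix $E\subseteq S$ of size $m$ and put $W=V_m+\F^{S\setminus E}$. Consider $F(a,q_{\bar E})$ for $a\in\F^E$ and $q\in W$. This function is not identically zero. By the minimality of $S$,
\begin{equation}\label{eq:vanish}
 F(a,q_{\bar E})=0\quad\text{whenever $a_j=q_j$ for some $j\in E$,}
\end{equation}
since the point then lies in $V_m+\F^{S\setminus\{j\}}$.

Call $(a,b)\in\F^E\times\F^E$ \emph{good} if some $q\in W$ has $q_E=b$ and $F(a,q_{\bar E})\ne0$. The set $W$ is parametrized by a polynomial map. It contains $\F^E$ because $|E|=m$, so the map $(a,q)\mapsto(a,q_E)$ is surjective. By Fact~\ref{fact:chevalley}, the good pairs contain a non-empty open set.

For $I\subseteq E$, let $(a^I,b^I)$ be obtained from $(a,b)$ by exchanging $a_j$ and $b_j$ for all $j\in I$. Finitely many non-empty open sets always intersect, so we can choose $(a,b)$ such that every $(a^I,b^I)$ is good, say with witness $q^I$. Consider the matrix
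\[
 \bigl(F(a^I,q^{I'}_{\bar E})\bigr)_{I,I'\subseteq E}.
\]
Its diagonal entries are non-zero. If $j$ lies in exactly one of $I$ and $I'$, then $a^I_j=b^{I'}_j=q^{I'}_j$, so the other entries vanish by \eqref{eq:vanish}. Its rank is therefore $2^m>w$, a contradiction.
\end{proof}

\subsection{Sums of Powers}\label{sec:powers}

We consider polynomials of the form
\begin{equation}\label{eq:powers}
 F=\sum_{i=1}^s\vX^{c_i}\,g_i\,f_i^{d_i},
\end{equation}
where the $\vX^{c_i}$ are monomials. A $\SMP{t}$ formula is the case in which the $g_i$ are scalars and $\deg f_i\le t$. Fix $t\geq1$, $m=\lfloor\log s\rfloor+1$ and $M=18tm$. The \emph{trailing monomial} of a polynomial is its least monomial in a lexicographic order. Any order of the variables may be used.

\begin{lemma}\label{lem:powers}
Let $K\subseteq[N]$ have size $M$, and let $F\ne0$ be as in \eqref{eq:powers}, with all $f_i,g_i$ of degree at most $t$ in $\vX_K$. If $\vY^a$ is the trailing monomial of $F(\one+\vY)$, then some $a_j$ with $j\in K$ is zero in $\F$.
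\end{lemma}
\begin{proof}
Suppose not. Split $K$ into $m$ blocks of size $18t$, and let $I$ range over the $(18t)^m$ sets consisting of one index from each block. Choose distinct scalars $\gamma_j$. Put $L_j=z_b-\gamma_j$ if $j$ is in block $b$, and $L_j=1$ if $j\notin K$. Let $P_I\in\F[\vY,z_1,\ldots,z_m]$ be obtained from
\[
 \Bigl(\prod_{j\in I}X_j\partial_j\Bigr)F
\]
by substituting $X_j=1+Y_jL_j$ for all $j$. We count the dimension of the span of the $P_I$ over $\F(\vY)$ in two ways.

The operator $X_j\partial_j$ scales each monomial, so it does not raise degrees. By the product rule, $m$ such operators send $\vX^cgf^d$ to $\vX^cf^{\max(d-m,0)}h$, where $h$ has degree at most $t(m+1)$ in $\vX_K$. Only $h$ depends on $I$, and after the substitution it has degree at most $t(m+1)$ in $z_1,\ldots,z_m$. The dimension is thus at most
\[
 s\binom{t(m+1)+m}{m}\le s\binom{3tm}{m}\le s\,(9t)^m<(18t)^m .
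\]

On the other hand $\prod_{j\in I}a_j\ne0$, so $\vY^a$ survives the differentiation. Hence the coefficient of the trailing $\vY$-monomial of $P_I$ is a non-zero scalar times
\[
 \prod_jL_j^{a_j}\Big/\prod_{j\in I}L_j .
\]
These coefficients are linearly independent over $\F$, because the fractions $1/(z_b-\gamma_j)$ of one block are independent and different blocks use different variables. Now suppose that $\sum_I\lambda_IP_I=0$, with $\lambda_I\in\F[\vY]$ not all zero. The least $\vY$-monomial occurring in any summand would give a non-trivial $\F$-linear relation among these coefficients. So the dimension is $(18t)^m$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:powers}
If $p=0$ or $p>\deg F$, then every non-zero $\SMP{t}$ formula $F$ of top fan-in $s$ has $\rho(F)\le M$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:powers}, the set $S$ of variables in the trailing monomial of $F(\one+\vY)$ has size less than $M$. As $F$ is not identically zero on $\one+\F^S$, Fact~\ref{fact:rules}(b) applies.
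\end{proof}

In small characteristic, we complete item~\ref{it:powers} by applying the lemma once for each base-$p$ digit of the degree.

\begin{corollary}\label{cor:smallchar}
If $p>0$, then every non-constant $\SMP{t}$ formula $F$ of top fan-in $s$ has $\rho(F)\le M(1+\delta)$, where $\delta=\lfloor\log_p\deg F\rfloor$.
\end{corollary}
\begin{proof}
Let $S$ be a minimal set such that $F$ is not identically zero on $\one+\F^S$, and set the other variables to $1$. Then $Y_j=X_j-1$ divides $F$ for every $j\in S$.

We maintain an ordered list $Z\subseteq S$, initially empty, and put $U=S\setminus Z$. Let $H\in\F[\vX_U]$ be the coefficient of the trailing $\vY_Z$-monomial of $F$, where earlier entries of $Z$ are compared first. We will modify $Z$ and $F$ while keeping two invariants: $F\ne0$ has the form \eqref{eq:powers} with all $f_i,g_i$ of degree at most $t$ in $\vX_U$, and $Y_j$ divides $H$ for every $j\in U$. As long as $U\ne\emptyset$, we take one of the following steps.

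\begin{enumerate}
\item[(i)] If $Y_j^p$ does not divide $H$ for some $j\in U$, append $j$ to $Z$. This replaces $H$ by its lowest non-zero coefficient in $Y_j$, and the invariants persist.

\item[(ii)] Otherwise $\prod_{j\in U}(X_j^p-1)$ divides $H$. Define $\F[\vX_Z]$-linear maps $\Lambda_b$ by the unique expansion
\[
 P=\sum_{b\in\{0,\ldots,p-1\}^U}\vX_U^b\cdot(\Lambda_bP)(\vX_Z,\vX_U^p),
\]
where $\vX_U^p=(X_j^p)_{j\in U}$. Choose $b$ with $\Lambda_bH\ne0$, and replace $F$ by $\Lambda_bF$. Then $H$ becomes $\Lambda_bH$, which is divisible by $\prod_{j\in U}(X_j-1)$ and has degree at most $(\deg H)/p$.

For the first invariant, write $f_i^p=\tilde f_i(\vX_Z,\vX_U^p)$. The $i$th term of $F$ becomes a monomial times $\Lambda_{b'}(g_if_i^{d_i\bmod p})\cdot\tilde f_i^{\lfloor d_i/p\rfloor}$, where $b'\equiv b-c_i\pmod p$ on $U$. In $\vX_U$, the polynomial $\tilde f_i$ has degree at most $t$, and the factor before it has degree at most $(t+(p-1)t)/p=t$.
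\end{enumerate}

Step (i) does not raise $\deg H$, so step (ii) occurs at most $\delta$ times. Step (i) cannot occur $M$ times in a row. Indeed, $F$ would be unchanged during such a run, and the $M$ appended variables would all have exponents in $\{1,\ldots,p-1\}$ in the trailing monomial of $F(\one+\vY)$, for an order beginning with $Z$. These variables were in $U$ when the run began, so this contradicts Lemma~\ref{lem:powers}. Hence $|S|\le(M-1)(1+\delta)$, and Fact~\ref{fact:rules}(b) applies to the original $F$.
\end{proof}

\section{Succinct Hitting Sets via the Jacobian}\label{sec:jacobian}

The remaining three items use the following form of the method of \cite{BMS13,ASSS16}.

\begin{lemma}\label{lem:jacobian}
Let $J$ be a non-zero $k\times k$ minor of the Jacobian of $T=(T_1,\ldots,T_k)$. If a polynomial $F\ne0$ is algebraic over $\F(T)$, then $\rho(F)\le\rho(J)+k$.
\end{lemma}
\begin{proof}
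There is a relation $\sum_iA_i(T)F^i=0$ with polynomials $A_i$ and $A_0\ne0$, so $F$ divides $A_0(T)$. Choose $q\in V_{\rho(J)}$ with $J(q)\ne0$, and let $S$ be the set of columns of $J$. As polynomials in $y\in\F^S$, the $T_i(q+y)-T_i(q)$ have independent linear parts. The lowest homogeneous part of $A_0(T(q+y))$ is therefore that of $A_0(T(q)+z)$ after an invertible linear substitution, and is non-zero. Thus $A_0(T)$, and hence $F$, is not identically zero on $q+\F^S$. Now apply Fact~\ref{fact:rules}(b).
\end{proof}

\subsection{Circuits of Bounded Transcendence Degree}\label{sec:trdeg}

\begin{proof}[Proof of items~\ref{it:trsparse} and~\ref{it:trprod}]
Decreasing $k$ if necessary, choose a transcendence basis $T_1,\ldots,T_k$ among the given polynomials. Then $F$ is algebraic over $\F(T_1,\ldots,T_k)$. By Fact~\ref{fact:jacobian} there is a non-zero minor $J$, say in columns $j_1,\ldots,j_k$.\footnote{The boundary case $p=d^k$ forces $k=1$. Then $F$ divides a non-zero $A_0(T_1)$, as in Lemma~\ref{lem:jacobian}. This splits into factors $T_1-\gamma$, each covered by item~\ref{it:sparse} or item~\ref{it:spsk}, and Fact~\ref{fact:rules}(a) applies.} By Lemma~\ref{lem:jacobian} it suffices to bound $\rho(J)$.

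If the $T_i$ are $s$-sparse then $J$ is $k!\,s^k$-sparse, so $\rho(J)\le2\log(k!\,s^k)+1$ by Lemma~\ref{lem:fooling}.

If the $T_i$ are products of affine forms, we work over $\cA=\F[\eps_1,\ldots,\eps_k]/(\eps_1^2,\ldots,\eps_k^2)$, where
\[
 \eps_1\cdots\eps_k\,J=\det\bigl(T_i(\vX+\eps_be_{j_b})-T_i(\vX)\bigr)_{i,b\in[k]}.
\]
The determinant expands into $2^kk!$ products of the kind allowed in Lemma~\ref{lem:crt}. Hence $\rho(J)\le2^kk!$.
\end{proof}

\subsection{Bounded-Depth Bounded-Occur Formulas}\label{sec:occur}

An \emph{occur-$k$ formula} (\cite{ASSS16}) is a tree of sum gates and power-product gates $g_1^{d_1}\cdots g_l^{d_l}$. Its leaves are sparse polynomials, and each variable occurs in at most $k$ leaves. If the size is $s$, then each leaf has sparsity and degree at most $s$, and the exponents of each gate sum to at most $s$. If the depth is $D$, then the tree has height at most $D-2$. In particular, every node has degree at most $s^D$.

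\begin{proof}[Proof of item~\ref{it:occur}]
After pruning, we may assume that no node computes zero. Let $\cF_h$ consist of the nodes of height at most $h$, together with all $s$-sparse polynomials of degree at most $s$. Let $\rho(h,m)$ be the largest value of $\rho$ on a non-zero polynomial expression in at most $m$ members of $\cF_h$. We claim that for $1\le h\le D-2$ and $Dm\le R$,
\begin{equation}\label{eq:recursion}
 \rho(h,m)\le m+\rho(h-1,kDm^2).
\end{equation}

For $T\in\cF_h$, put $T^*=T$ if $T$ is a power-product gate, and $T^*=1$ otherwise. If $T$ is a gate, the chain rule gives
\[
 \partial_jT=\sum_\lambda\partial_j\lambda\cdot\prod_g\frac{d'g}{g'} .
\]
Here $\lambda$ ranges over the at most $k$ leaves below $T$ that contain $X_j$, and $g$ ranges over the power-product gates on the path from $T$ to $\lambda$. The node $g'$ is the child of $g$ on this path, and $d'$ is its exponent. Thus $\partial_jT/T^*$ is a Laurent polynomial in at most $kD$ non-zero members of $\cF_{h-1}$. This also holds when $T$ is one of the sparse polynomials, since then $\partial_jT\in\cF_0$.

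Given $m$ members of $\cF_h$, choose a transcendence basis $T_1,T_2,\ldots$ among them. Since $(s^D)^m\le s^R$, Fact~\ref{fact:jacobian} gives a non-zero maximal minor $J$ of its Jacobian. Pull $T_i^*$ out of row $i$ and clear denominators. This shows that $J$ divides $F'\prod_iT_i^*$, where $F'\ne0$ is a polynomial expression in at most $kDm^2$ members of $\cF_{h-1}$. Each $T_i^*$ is a product of members of $\cF_{h-1}$. So $\rho(J)\le\rho(h-1,kDm^2)$ by Fact~\ref{fact:rules}(a), and Lemma~\ref{lem:jacobian} gives \eqref{eq:recursion}.

Now iterate \eqref{eq:recursion}, starting from $\rho(F)\le\rho(D-2,1)$. After $i\le D-2$ steps we have $m=(kD)^{2^i-1}$, so $Dm\le(kD)^{2^D}\le R$ throughout. The additive terms total at most $R$, and $\rho(0,m)=O(R\log(Rs))$ by the bound on $\rho$ proved for item~\ref{it:trsparse}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Succinct Hitting Sets for Branching Programs in a Fixed Order}\label{sec:roabp}

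The companion theorem of \cite{FSV18} is proved there by rewriting the generator of Forbes and Shpilka~\cite{FS13}. We keep the span-preserving recursion of \cite{FS13}, but use generic points in place of its explicit curves.

\begin{theorem}\label{thm:roabp}
Let $|\F|>Nd$. The coefficient vectors of multilinear width-$w^2$ roABPs in $x_1,\ldots,x_n$ hit all width-$w$ roABPs of individual degree $d$ in the order $X_1,\ldots,X_N$. Here $X_i$ corresponds to the monomial $\prod_jx_j^{b_j}$ with $i-1=\sum_jb_j2^{j-1}$.
\end{theorem}
\begin{proof}
Let $F\ne0$ be an entry of $M_1(X_1)\cdots M_N(X_N)$. At level $j$, cut $[N]$ into intervals $B$ of length $2^j$, and let $M_B$ be the product of the matrices in $B$. We construct subspaces $U_j\subseteq\F^{2^j}$ of dimension at most $w^2$, with $U_0=\F$ and $U_{j+1}\subseteq U_j\times U_j$, such that for each $B$ at level $j$ the values of $M_B$ on $U_j$ span all values of $M_B$.

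Let $B$ be at level $j+1$. By bilinearity of the matrix product, the values of $M_B$ on $U_j\times U_j$ span all its values. Some $w^2$ points already suffice. This is witnessed by a non-zero minor, which has degree at most $d|B|$ in each point. The product of these minors over all $B$ has degree at most $Nd<|\F|$ in each point, so one choice of $w^2$ points works for every $B$. Let $U_{j+1}$ be their span.

It follows that $F$ is non-zero somewhere on $U_n$. Read as a polynomial, each basis vector of $U_{j+1}$ has the form $u+x_{j+1}u'$ with $u,u'\in U_j$. Taking these bases as layers gives a width-$w^2$ roABP for every member of $U_n$.
\end{proof}

Permuting $x_1,\ldots,x_n$ gives the same result for the other orders that \cite{FSV18} call monomial-compatible.

\section{Discussion and Open Problems}

The main theorem takes $k$ to be constant, and we chose the shortest proof of item~\ref{it:trprod}. The construction in \cite{FSV18} also gives a bound polynomial in $k$. This can be recovered by phrasing the certifying path of \cite{ASSS16} in terms of $\rho$.

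\begin{remark}
In item~\ref{it:trprod} one may take $r\le2k+1$. Say that a rational function has \emph{type $k$} if it is a linear combination of terms $1/(\ell_1\cdots\ell_k)$, where the $\ell_i$ are affine forms with independent linear parts. By the product rule, $J/(T_1\cdots T_k)$ has type $k$. Affine factors have $\rho\le1$, so it suffices to show that the reduced numerator $H$ of a non-zero function $\Phi$ of type $k$ has $\rho(H)\le k+1$.

This is clear for $k=0$. Otherwise $\Phi$ has negative degree, so it has a pole along some hyperplane $\ell=0$, and this pole is simple. Let $\pi$ project onto the hyperplane along a coordinate axis. Then $(\ell\Phi)\circ\pi$ is non-zero and of type $k-1$, and its numerator is $H\circ\pi$ up to affine factors. Since $\pi(V_r)\subseteq V_{r+1}$, induction gives $\rho(H)\le\rho(H\circ\pi)+1\le k+1$.
\end{remark}

Our arguments leave two questions about small characteristic. The first is whether items~\ref{it:trsparse}--\ref{it:occur} hold without any condition on $p$. We use the condition only through Fact~\ref{fact:jacobian}. The second is whether our method can avoid the factor $1+\lfloor\log_p\deg F\rfloor$ in Corollary~\ref{cor:smallchar}. This factor is harmless for size-$s$ formulas, which are the subject of the main theorem, but \cite{FSV18} also state a bound for this model in terms of the top fan-in alone.

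Finally, the generator has a built-in limit. Splitting $x_1,\ldots,x_n$ into two halves turns each point of $V_r$ into a matrix of rank at most $r$, so for small $r$ a determinant vanishes on all of $V_r$. As \cite{FSV18} point out, hitting read-once determinants will require a richer class of succinct polynomials.

\begin{thebibliography}{FSTW16}
\small

\bibitem[ASS13]{ASS13} M.~Agrawal, C.~Saha and N.~Saxena. Quasi-polynomial hitting-set for set-depth-$\Delta$ formulas. STOC 2013.

\bibitem[ASSS16]{ASSS16} M.~Agrawal, C.~Saha, R.~Saptharishi and N.~Saxena. Jacobian hits circuits: Hitting sets, lower bounds for depth-$D$ occur-$k$ formulas and depth-3 transcendence degree-$k$ circuits. \emph{SIAM J. Comput.}, 2016. arXiv:1111.0582.

\bibitem[BMS13]{BMS13} M.~Beecken, J.~Mittmann and N.~Saxena. Algebraic independence and blackbox identity testing. \emph{Inform. and Comput.}, 2013. arXiv:1102.2789.

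\bibitem[Chr79]{Chr79} G.~Christol. Ensembles presque p\'eriodiques $k$-reconnaissables. \emph{Theoret. Comput. Sci.}, 1979.

\bibitem[DDS21]{DDS21} P.~Dutta, P.~Dwivedi and N.~Saxena. Deterministic identity testing paradigms for bounded top-fanin depth-4 circuits. CCC 2021. arXiv:2304.11325.

\bibitem[DS07]{DS07} Z.~Dvir and A.~Shpilka. Locally decodable codes with two queries and polynomial identity testing for depth 3 circuits. \emph{SIAM J. Comput.}, 2007.

\bibitem[For15]{For15} M.~A. Forbes. Deterministic divisibility testing via shifted partial derivatives. FOCS 2015.

\bibitem[FS13]{FS13} M.~A. Forbes and A.~Shpilka. Quasipolynomial-time identity testing of non-commutative and read-once oblivious algebraic branching programs. FOCS 2013. arXiv:1209.2408.

\bibitem[FSS14]{FSS14} M.~A. Forbes, R.~Saptharishi and A.~Shpilka. Hitting sets for multilinear read-once algebraic branching programs, in any order. STOC 2014. arXiv:1309.5668.

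\bibitem[FSTW16]{FSTW16} M.~A. Forbes, A.~Shpilka, I.~Tzameret and A.~Wigderson. Proof complexity lower bounds from algebraic circuit complexity. CCC 2016.

\bibitem[FSV18]{FSV18} M.~A. Forbes, A.~Shpilka and B.~L. Volk. Succinct hitting sets and barriers to proving lower bounds for algebraic circuits. \emph{Theory of Computing} 14(18), 2018. arXiv:1701.05328.

\bibitem[GKS20]{GKS20} A.~Garg, N.~Kayal and C.~Saha. Learning sums of powers of low-degree polynomials in the non-degenerate case. FOCS 2020.

\bibitem[GKSS17]{GKSS17} J.~A. Grochow, M.~Kumar, M.~Saks and S.~Saraf. Towards an algebraic natural proofs barrier via polynomial identity testing. arXiv:1701.01717, 2017.

\bibitem[GR08]{GR08} A.~Gabizon and R.~Raz. Deterministic extractors for affine sources over large fields. \emph{Combinatorica}, 2008.

\bibitem[Har92]{Har92} J.~Harris. \emph{Algebraic Geometry: A First Course}. Springer, 1992.

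\bibitem[HMM24]{HMM24} I.~Hu, D.~van Melkebeek and A.~Morgan. Polynomial identity testing via evaluation of rational functions. \emph{Theory of Computing} 20(1), 2024. arXiv:2211.01062.

\bibitem[KS07]{KS07} N.~Kayal and N.~Saxena. Polynomial identity testing for depth 3 circuits. \emph{Comput. Complexity}, 2007.

\bibitem[KS11]{KS11} Z.~S. Karnin and A.~Shpilka. Black box polynomial identity testing of generalized depth-3 arithmetic circuits with bounded top fan-in. \emph{Combinatorica}, 2011.

\bibitem[MS21]{MS21} D.~Medini and A.~Shpilka. Hitting sets and reconstruction for dense orbits in $\mathrm{VP}_e$ and $\SPS$ circuits. CCC 2021. arXiv:2102.05632.

\bibitem[RR97]{RR97} A.~A. Razborov and S.~Rudich. Natural proofs. \emph{J. Comput. System Sci.}, 1997.

\bibitem[SS12]{SS12} N.~Saxena and C.~Seshadhri. Blackbox identity testing for bounded top-fanin depth-3 circuits: The field doesn't matter. \emph{SIAM J. Comput.}, 2012. arXiv:1011.3234.

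\bibitem[SS13]{SS13} N.~Saxena and C.~Seshadhri. From Sylvester--Gallai configurations to rank bounds: Improved blackbox identity test for depth-3 circuits. \emph{J. ACM}, 2013.

\bibitem[SV15]{SV15} A.~Shpilka and I.~Volkovich. Read-once polynomial identity testing. \emph{Comput. Complexity}, 2015.

\end{thebibliography}
\end{document}
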